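\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ModT}{\mathsf{Mod}\text{-}\mathcal{T}^c}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title{Definable coaisles and Grothendieck hearts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{t-structure, cosilting, pure-injective, definable subcategory, Grothendieck category}
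\subjclass[2010]{18E15, 18E30, 18E40}

\begin{abstract}
Consider a nondegenerate t-structure with a right adjacent co-t-structure in a compactly generated triangulated category. Angeleri H\"ugel, Marks and Vit\'oria proved that three conditions on it are equivalent: the coaisle is definable, the t-structure comes from a pure-injective cosilting object, and the heart is a Grothendieck category. We give a short proof from Brown representability and the basic properties of pure-injective objects. It also shows that every compactly generated t-structure has a Grothendieck heart, with no assumption of algebraicity or nondegeneracy.
\end{abstract}

\maketitle

\section{Introduction}

Direct limits in the heart of a t-structure are hard to compute, since the ambient triangulated category has few colimits. If that category is compactly generated, the theory of purity gives a way to decide whether they are exact. The purpose of this paper is to give a short proof of the following result of Angeleri H\"ugel, Marks and Vit\'oria, which is the main theorem of \cite{AMV}.

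\medskip

\textbf{Theorem} (Theorem \ref{main}, Corollaries \ref{ttf} and \ref{compact})
\textit{Suppose that $\T$ is a compactly generated triangulated category with a nondegenerate t-structure $(\Ucal,\Vcal)$ and a co-t-structure $(\Vcal,\Wcal)$. Each of the conditions below implies the other two.
\begin{enumerate}
\item The subcategory $\Vcal$ is definable.
\item There is a pure-injective cosilting object $C$ with $\Vcal={}^{\perp_{>0}}C$.
\item The heart $\Hcal=\Ucal[-1]\cap\Vcal$ is a Grothendieck category.
\end{enumerate}
Moreover, the heart of every compactly generated t-structure in $\T$ is a Grothendieck category.}

\medskip

In \cite{AMV} the last assertion is proved for nondegenerate t-structures in algebraic categories. We need neither restriction, and we use $\Wcal$ only to know that $\Vcal$ is closed under coproducts.

We prove the cycle (3)$\Rightarrow$(2)$\Rightarrow$(1)$\Rightarrow$(3). The first implication follows known lines. The object $C$ is obtained by Brown representability as in \cite{NSZ,AMV}, and its pure-injectivity is tested on summation maps, an idea found in \cite{PS,Bo,SS}. The simplification lies in the other two implications. For (2)$\Rightarrow$(1), we apply twice the fact that a nonzero map to a pure-injective object is nonzero on some compact object. For (1)$\Rightarrow$(3), we take an object $A$ of the heart and the functor of maps from compact objects to $A$. We factor out the maps that vanish in cohomology and pass to an injective envelope. This one construction yields both the exactness of direct limits and a set of generators.

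Let us compare this with earlier proofs. In \cite{AMV}, following an idea of \v{S}\v{t}ov\'\i\v{c}ek \cite{St}, the heart is identified with a Gabriel quotient of the category of functors on the compact objects. Definability is handled through the coheart of $(\Vcal,\Wcal)$ and a description of definable closures by reduced products. The last assertion rests on the existence theorem for adjacent co-t-structures in \cite{SP}. Laking \cite[Theorem 4.6]{L} removed $\Wcal$ when $\T$ underlies a strong stable derivator, using homotopy colimits. Saor\'\i n and \v{S}\v{t}ov\'\i\v{c}ek \cite[Section 8]{SS} proved (1)$\Rightarrow$(3) for all t-structures in $\T$. They present the heart as a Serre quotient of a category of finitely presented functors and apply the criterion of \cite{PS} for exactness of direct limits. Bondarko \cite{Bo} proved the last assertion in general by constructing an adjacent co-t-structure, applying the same criterion, and finding generators by means of Kan extensions; see \cite[Section 3]{CHNS} for another proof. Finally, (2)$\Rightarrow$(1) follows from Breaz's characterisation of definable subcategories by closure conditions \cite[Theorem 1.1]{Br}, and \cite[Lemma 2.3]{Br} is the closest argument to ours for that implication.

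Thus the statements in this paper are known, and our contribution is the proof. Like \cite{St,AMV}, it draws the exactness of direct limits from a functor category. However, it needs no quotient category, coheart, reduced product or enhancement, no construction of a co-t-structure, and no appeal to the criterion of \cite{PS}. The papers above also contain finer information on hearts, which we do not discuss.

\smallskip

Section 2 fixes notation and lists the standard facts on t-structures that we use. Section 3 recalls the properties of pure-injective objects and proves (3)$\Rightarrow$(2). Section 4 treats definable coaisles, proves the two remaining implications and deduces the theorem.

\section{Preliminaries}

\subsection{Setup and notation}
We fix a compactly generated triangulated category $\T$ and write $\T^c$ for its essentially small triangulated subcategory of compact objects. The letters $K$, $K'$ and $L$ always denote compact objects. Subcategories are full and closed under isomorphisms. For an object $C$, we write ${}^{\perp_{>0}}C$ for the class of objects $X$ with $\Hom_\T(X,C[n])=0$ for all $n>0$, and we define ${}^{\perp_{\leq0}}C$ similarly.

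The category $\T$ has products and satisfies \textbf{Brown representability}: a cohomological functor $\T^{op}\to\Ab$ taking coproducts to products is representable \cite[Theorem 8.3.3 and Proposition 8.4.6]{N}.

A \textbf{Grothendieck category} is a cocomplete abelian category with exact direct limits and a set of generators. Such a category has injective envelopes and an injective cogenerator \cite[Chapters V and X]{Ste}.

\subsection{Torsion pairs and cosilting objects}
A \textbf{torsion pair} is a pair $(\Ucal,\Vcal)$ of subcategories closed under summands such that $\Hom_\T(\Ucal,\Vcal)=0$ and each object $X$ fits into a \textbf{truncation triangle}
$$uX\longrightarrow X\longrightarrow vX\longrightarrow (uX)[1],\qquad uX\in\Ucal,\quad vX\in\Vcal.$$
The \textbf{aisle} $\Ucal$ is then the left orthogonal of the \textbf{coaisle} $\Vcal$, and $\Vcal$ is the right orthogonal of $\Ucal$. In particular, aisles are closed under coproducts. The pair is a \textbf{t-structure} if $\Ucal[1]\subseteq\Ucal$ and a \textbf{co-t-structure} if $\Ucal[-1]\subseteq\Ucal$. It is \textbf{nondegenerate} if $\bigcap_n\Ucal[n]=0=\bigcap_n\Vcal[n]$. It is \textbf{compactly generated} if $\Vcal$ is the right orthogonal of a set of compact objects. An object $C$ is \textbf{cosilting} if $({}^{\perp_{\leq0}}C,{}^{\perp_{>0}}C)$ is a t-structure whose coaisle contains $C$.

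From now on, $(\Ucal,\Vcal)$ is a t-structure in $\T$. Its \textbf{heart} $\Hcal=\Ucal[-1]\cap\Vcal$ is abelian, the truncations $u$ and $v$ are functors, and $H(X)=v(u(X[1])[-1])$ defines a functor $H\colon\T\to\Hcal$. We use the following facts from \cite[Section 1.3]{BBD}.
\begin{enumerate}
\item[(T1)] The functor $H$ takes triangles to long exact sequences. It vanishes on $\Ucal$ and on $\Vcal[-1]$, and we may identify its restriction to $\Hcal$ with the identity.
\item[(T2)] A map $z\colon X\to Y$ with $X\in\Ucal[-1]$ and $Y\in\Vcal$ factors through $H(z)$. Hence $H(z)=0$ implies $z=0$.
\item[(T3)] If the t-structure is nondegenerate, then
$$\Ucal=\{X: H(X[-n])=0\text{ for all }n\leq0\},\qquad \Vcal=\{X: H(X[-n])=0\text{ for all }n>0\}.$$
\end{enumerate}
If $\Vcal$ is closed under coproducts, then so is $\Hcal$, which is therefore cocomplete. In that case a coproduct of truncation triangles is a truncation triangle, so $H$ preserves coproducts.

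\section{Grothendieck hearts and pure-injective objects}

\subsection{Purity}
Let $\ModT$ be the category of additive functors $(\T^c)^{op}\to\Ab$. It is a Grothendieck category in which limits and colimits are computed objectwise. Define $\y\colon\T\to\ModT$ by $\y X=\Hom_\T(-,X)|_{\T^c}$. An object $C$ is \textbf{pure-injective} if every map $C\to X$ that $\y$ takes to a monomorphism is a split monomorphism. Shifts of pure-injective objects are pure-injective. The only result on purity that we need is Krause's basic characterisation of these objects.

\begin{theorem}[{\cite[Theorem 1.8 and Corollary 1.9]{K1}}]\label{krause}
For an object $C$ of $\T$, each of the following conditions is equivalent to pure-injectivity.
\begin{enumerate}
\item[(a)] The functor $\y C$ is injective in $\ModT$.
\item[(b)] The map $\Hom_\T(X,C)\to\Hom(\y X,\y C)$ is bijective for all $X$ in $\T$.
\item[(c)] For all sets $I$, the summation map $C^{(I)}\to C$ extends along the canonical map $C^{(I)}\to C^I$.
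\end{enumerate}
Each injective object of $\ModT$ is isomorphic to $\y C$ for some pure-injective $C$.
\end{theorem}

The injectivity of the map in (b) can be restated as follows.
\begin{enumerate}
\item[(P)] If $C$ is pure-injective and $z\colon X\to C$ is nonzero, then $zk\neq0$ for some $k\colon K\to X$ with $K$ compact.
\end{enumerate}

\subsection{The cosilting object of a Grothendieck heart}
We begin with the implication (3)$\Rightarrow$(2).

\begin{proposition}\label{32}
Suppose that $(\Ucal,\Vcal)$ is nondegenerate, $\Vcal$ is closed under coproducts and $\Hcal$ is a Grothendieck category. Then $\Vcal={}^{\perp_{>0}}C$ for a pure-injective cosilting object $C$.
\end{proposition}

\begin{proof}
Let $E$ be an injective cogenerator of $\Hcal$. Since $H$ preserves coproducts, Brown representability gives an object $C$ with
$$\Hom_\T(-,C)\cong\Hom_\Hcal(H(-),E).$$
Thus $\Hom_\T(X,C[n])=0$ if and only if $H(X[-n])=0$, and (T3) gives $(\Ucal,\Vcal)=({}^{\perp_{\leq0}}C,{}^{\perp_{>0}}C)$. In particular $\Hom_\T(\Ucal,C)=0$, so $C$ lies in $\Vcal$ and is cosilting.

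Let $j\colon C^{(I)}\to C^I$ be the canonical map. As $H$ preserves coproducts, $H(j)$ is the direct limit of the split monomorphisms $H(C^{(J)})\to H(C^I)$, where $J$ runs over the finite subsets of $I$. Hence $H(j)$ is a monomorphism, and $\Hom_\T(j,C)\cong\Hom_\Hcal(H(j),E)$ is surjective. By Theorem \ref{krause}(c), $C$ is pure-injective.
\end{proof}

\section{Definable coaisles}

\subsection{Definability and maps between compact objects}
A functor $\T\to\Ab$ is \textbf{coherent} if it is the cokernel of $\Hom_\T(\alpha,-)$ for a map $\alpha$ in $\T^c$. A subcategory is \textbf{definable} if it is the class of common zeros of a set of coherent functors. Coherent functors preserve coproducts, so definable subcategories are closed under coproducts.

The next lemma restates the definition for a coaisle. It is a form of Krause's description of definable subcategories by ideals of $\T^c$; see \cite[Section 7]{K2} and \cite[Section 8]{SS}.

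\begin{lemma}\label{test}
The coaisle $\Vcal$ is definable if and only if every object $X\notin\Vcal$ admits a nonzero composite
$$K\longrightarrow U\longrightarrow L\longrightarrow X$$
with $K$ and $L$ compact and $U\in\Ucal$.
\end{lemma}

\begin{proof}
There is only a set of coherent functors up to isomorphism. So $\Vcal$ is definable if and only if, for each $X\notin\Vcal$, some coherent functor vanishes on $\Vcal$ but not on $X$.

If $\phi$ and $\alpha$ are consecutive maps in a triangle in $\T^c$, the cokernel of $\Hom_\T(\alpha,-)$ is isomorphic to the image of $\Hom_\T(\phi,-)$. Hence the coherent functors are the images of the maps $\Hom_\T(\phi,-)$, for $\phi\colon K\to L$ in $\T^c$. It remains to see that such a functor vanishes on $\Vcal$ precisely when $\phi$ factors through an object of $\Ucal$. This condition is sufficient because $\Hom_\T(\Ucal,\Vcal)=0$. Conversely, if the functor vanishes on $vL$, then $K\to L\to vL$ is zero, and $\phi$ factors through $uL$.
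\end{proof}

This gives the implication (2)$\Rightarrow$(1).

\begin{proposition}\label{21}
If $\Vcal={}^{\perp_{>0}}C$ for a pure-injective object $C$, then $\Vcal$ is definable.
\end{proposition}

\begin{proof}
Let $X\notin\Vcal$ and choose a nonzero map $X\to C[n]$ with $n>0$. By (P), some composite $L\to X\to C[n]$ is nonzero. It cannot factor through $vL$, since $\Hom_\T(\Vcal,C[n])=0$. Therefore its composite with $uL\to L$ is nonzero. Applying (P) again, we find a nonzero composite
$$K\longrightarrow uL\longrightarrow L\longrightarrow X\longrightarrow C[n].$$
By Lemma \ref{test}, $\Vcal$ is definable.
\end{proof}

\subsection{Definability and Grothendieck hearts}
The implication (1)$\Rightarrow$(3) rests on the following construction.

\begin{lemma}\label{key}
Suppose that $\Vcal$ is definable, and let $A\in\Hcal$. There is a map $f\colon A\to C$ to a pure-injective object such that $H(f)$ is a monomorphism and, for all $x\colon K\to A$ with $K$ compact,
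\begin{equation}\label{kernel}
fx=0\iff H(x)=0.
\end{equation}
\end{lemma}

\begin{proof}
The maps $x\colon K\to A$ with $H(x)=0$ form a subfunctor $N$ of $\y A$. By Theorem \ref{krause}, the injective envelope of $\y A/N$ has the form $\y C$ with $C$ pure-injective, and the composite $\y A\to\y A/N\to\y C$ equals $\y f$ for some $f\colon A\to C$. Then \eqref{kernel} holds, and the image of $\y f$ is essential in $\y C$.

We first show that $C\in\Vcal$. If not, Lemma \ref{test} gives maps $\phi\colon K\to L$ and $e\colon L\to C$ such that $e\phi\neq0$ and $\phi$ factors through an object of $\Ucal$. The image of $\y(e\phi)$ is nonzero, so it has nonzero intersection with the image of $\y f$. After precomposing $\phi$ with a map in $\T^c$, we may therefore assume that
$$0\neq e\phi=fx\qquad\text{for some }x\colon K\to A.$$
Form a triangle $K'\xrightarrow{\psi}K\xrightarrow{\phi}L\to K'[1]$. Then $fx\psi=e\phi\psi=0$, so $H(x)H(\psi)=0$ by \eqref{kernel}. By (T1), $H(\phi)=0$ and hence $H(\psi)$ is an epimorphism. Thus $H(x)=0$, and \eqref{kernel} gives $fx=0$, a contradiction.

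Now let $i\colon B\to A$ be the kernel of $H(f)$ in $\Hcal$. Since $H(fi)=0$ and $C\in\Vcal$, we have $fi=0$ by (T2). Suppose that $B\neq0$. Then $B[1]\notin\Vcal$ by (T1). Applying Lemma \ref{test} to $B[1]$ and shifting back, we get a nonzero composite
$$K\longrightarrow U\xrightarrow{\ s\ }L\xrightarrow{\ b\ }B\qquad\text{with }U\in\Ucal[-1].$$
From $fib=0$ and \eqref{kernel} we obtain $iH(b)=0$, and so $H(b)=0$. Then $H(bs)=0$, and (T2) gives $bs=0$, a contradiction. Hence $B=0$.
\end{proof}

\begin{proposition}\label{13}
If $\Vcal$ is definable, then $\Hcal$ is a Grothendieck category, generated by the objects $H(K)$ with $K$ compact.
\end{proposition}

\begin{proof}
Since $\Vcal$ is closed under coproducts, $\Hcal$ is cocomplete.

\emph{Generators.} Let $h\colon A'\to A$ be a nonzero map in $\Hcal$, and take $f\colon A\to C$ as in Lemma \ref{key}. Since $H(f)$ is a monomorphism, $H(fh)\neq0$ and so $fh\neq0$. By (P), there is $k\colon K\to A'$ with $fhk\neq0$. By \eqref{kernel}, the map $H(k)\colon H(K)\to A'$ satisfies $hH(k)\neq0$.

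\emph{Direct limits.} These are always right exact, so we must show that they preserve monomorphisms. Let $(m_i\colon A_i\to B_i)_{i\in I}$ be a direct system of monomorphisms in $\Hcal$, with direct limit $m\colon A\to B$ and canonical maps $a_i\colon A_i\to A$. Take $f\colon A\to C$ as in Lemma \ref{key}. The maps $m_i$ and $fa_i$ induce maps in $\ModT$
$$\mu\colon\varinjlim\y A_i\longrightarrow\varinjlim\y B_i,\qquad\theta\colon\varinjlim\y A_i\longrightarrow\y C.$$
If $x\colon K\to A_i$ satisfies $m_ix=0$, then $H(x)=0$, because $m_i$ is a monomorphism in $\Hcal$. Hence $H(a_ix)=0$, and $fa_ix=0$ by \eqref{kernel}. Since direct limits are exact in $\ModT$, this shows that $\theta$ vanishes on $\Ker\mu=\varinjlim\Ker\y m_i$. As $\y C$ is injective, $\theta$ factors through $\mu$.

By Theorem \ref{krause}(b), such a factorisation amounts to a compatible family of maps $g_i\colon B_i\to C$ with $g_im_i=fa_i$. The maps $H(g_i)\colon B_i\to H(C)$ then induce a map $g\colon B\to H(C)$ in $\Hcal$ with $gm=H(f)$. Since $H(f)$ is a monomorphism, so is $m$.
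\end{proof}

Putting the three propositions together, we obtain the main result.

\begin{theorem}\label{main}
For a nondegenerate t-structure $(\Ucal,\Vcal)$ with heart $\Hcal$ in a compactly generated triangulated category $\T$, the following conditions are equivalent.
\begin{enumerate}
\item The subcategory $\Vcal$ is definable.
\item There is a pure-injective cosilting object $C$ with $\Vcal={}^{\perp_{>0}}C$.
\item The subcategory $\Vcal$ is closed under coproducts and $\Hcal$ is a Grothendieck category.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{32} is (3)$\Rightarrow$(2), and Proposition \ref{21} gives (2)$\Rightarrow$(1). Definable subcategories are closed under coproducts, so Proposition \ref{13} gives (1)$\Rightarrow$(3).
\end{proof}

\begin{corollary}\label{ttf}
Suppose, in addition, that there is a co-t-structure $(\Vcal,\Wcal)$. Then conditions (1) and (2) are each equivalent to $\Hcal$ being a Grothendieck category.
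\end{corollary}

\begin{proof}
Being the aisle of $(\Vcal,\Wcal)$, the subcategory $\Vcal$ is closed under coproducts.
\end{proof}

\begin{corollary}\label{compact}
In any compactly generated triangulated category, the heart of a compactly generated t-structure is a Grothendieck category.
\end{corollary}

\begin{proof}
The coaisle is the class of common zeros of the coherent functors $\Hom_\T(S,-)$, where $S$ runs over a set $\Scal$ of compact objects. It is therefore definable, and Proposition \ref{13}, which does not assume nondegeneracy, applies.
\end{proof}

\end{document}
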